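\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\detz}{\det\nolimits_\zeta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sums of zeta-determinants: a short proof]
{A short proof of the Lesch--Vertman formula for sums of zeta-determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
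Lesch and Vertman expressed the logarithmic zeta-determinant of an infinite
direct sum of Sturm--Liouville operators as a regularized sum over the
summands plus local terms. We give a short elementary proof. The
two-parameter expansion of the resolvent trace comes from one estimate for an
ordinary differential equation. The formula is then read off from the tail of
the series of zeta-functions, without interchanging regularized sums and
integrals.

The formula as printed needs two corrections: a sign, and a term coming from
$\zeta(0)$. We prove the corrected formula in the full generality of the
original, and show by an example that both corrections are necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the result}

Separation of variables turns the Laplacian of a rotationally symmetric space
into a direct sum $\Delta=\bigoplus\Delta_\lambda$ of ordinary differential
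operators. The determinants of the summands are accessible, but the series
$\sum\log\detz\Delta_\lambda$ diverges. Lesch and Vertman \cite{LV} showed
that its Hadamard partie finie differs from $\log\detz\Delta$ only by local
terms.

Their proof has two parts. The first expands the resolvent trace jointly in
$\lambda$ and the resolvent parameter. It uses pseudodifferential operators
with parameter, a Neumann series at the boundary, and composition theorems on
a blowup space from \cite{Ver}. They note that the Boutet de Monvel calculus
could be used instead. The second part is a Fubini theorem, with correction
terms, for regularized sums and integrals.

We replace both parts. The resolvent trace is the logarithmic derivative of a
Wronskian, which we expand with the help of Gronwall's inequality. We then
observe that, near $s=0$, the tail $\sum_{|\lambda|>N}\zeta(s,\Delta_\lambda)$
equals $N^{-2s}$ times a quadratic polynomial in $N$, up to an error
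$O(N^{-1/2})$. The constant term of that polynomial contains all the
correction terms. Neither an operator calculus nor the Fubini theorem is
needed.

The ingredients are classical, and our contribution is the route they give to
the theorem of \cite{LV}. The closest earlier works in method are those of
Fucci and Kirsten \cite{FK} and of Jeffres, Kirsten and Lu \cite{JKL}. They
compute determinants of Laplacians on warped products from the WKB series, and
we use the same Riccati recursion. Error bounds for such series are a standard
topic, cf.\ Olver \cite{Olv}; we prove the one we need. Continuing a sum of
zeta-functions by subtracting uniform asymptotics is the method of Bordag,
Kirsten and Dowker \cite{BKD} and of Spreafico \cite{Spr}. Treating the modes
above a cutoff by WKB is the partial wave cutoff method of the physics
literature \cite{DHL}, which Dunne and Kirsten \cite{DK} compared with zeta
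regularization. For cutoff and zeta regularized sums of symbols see
\cite{GSW,Pay}.

\subsection{Direct sums of Sturm--Liouville operators}
Let $V,W\in C^\infty[0,1]$ be real, with $V>0$. For $\lambda\in\R$ let
$\Delta_\lambda$ be the self-adjoint operator $-\partial_x^2+\lambda^2V+W$ in
$L^2[0,1]$ with the separated boundary conditions
\[
a_0u(0)-b_0u'(0)=0,\qquad a_1u(1)+b_1u'(1)=0.
\]
At each endpoint $p\in\{0,1\}$, either $(a_p,b_p)=(1,0)$ (Dirichlet), or
$b_p=1$ and $a_p\in\R$ (generalized Neumann). We put
\[
\eps_p:=b_p-\tfrac12,\qquad \Delta:=\bigoplus_{\lambda\in\Z}\Delta_\lambda .
\]
The surface of revolution with metric $dx^2+r(x)^2d\theta^2$ corresponds to
$V=r^{-2}$ and $W=r''/(2r)-(r'/2r)^2$. In general we assume no relation
between $V$ and $W$.

The $n$-th eigenvalue of $\Delta_0$ is asymptotic to $\pi^2n^2$. By the
min-max principle, the $n$-th eigenvalue of $\Delta_\lambda$ is therefore at
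least $c(n^2+\lambda^2)-C$, for some $c,C>0$. In particular $\Delta$ has
discrete spectrum, with only finitely many nonpositive eigenvalues.

\subsection{Partie finie sums and integrals}
Suppose that $f(x)$ is a finite sum of terms $c_{\alpha j}x^\alpha\log^jx$ plus
$o(1)$, as $x\to\infty$ or as $x\to0$. Then $\LIM f:=c_{00}$. The regularized
sums and integrals of \cite{LV} are
\[
\pf\sum_{\lambda\in\Z}f(\lambda):=\LIM_{N\to\infty}\sum_{|\lambda|\le N}f(\lambda),
\qquad
\pf\int_0^\infty f:=\LIM_{x\to0}\int_x^1f+\LIM_{x\to\infty}\int_1^xf .
\]

We need the Euler--Maclaurin formula only for powers. With the Bernoulli number
$B_2=1/6$ and the Bernoulli polynomial $B_3(x)$, it reads
\begin{equation}\label{EM}
\begin{split}
H_N(\sigma):=\sum_{\lambda>N}\lambda^{-\sigma}
={}&\frac{N^{1-\sigma}}{\sigma-1}-\frac{N^{-\sigma}}2
+\frac{B_2}2\,\sigma N^{-\sigma-1}\\
&-\frac{\sigma(\sigma+1)(\sigma+2)}6
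\int_N^\infty\frac{B_3(x-[x])}{x^{\sigma+3}}\,dx .
\end{split}
\end{equation}
This continues $H_N$ meromorphically to $\Re\sigma>-2$. There the last term is
$O(N^{-\Re\sigma-2})$, locally uniformly in $\sigma$.

Resolvent traces are converted into zeta-functions by the transform
\[
\cZ[g](s):=\frac{2\sin\pi s}{\pi(1-s)}\int_0^\infty z^{3-2s}g(z)\,dz,
\qquad 1<\Re s<2 .
\]
Indeed, Euler's beta integral gives
\begin{equation}\label{beta}
\cZ\bigl[(\mu+z^2)^{-2}\bigr](s)=\mu^{-s},\qquad\mu>0 .
\end{equation}
The next lemma is standard, cf.\ \cite[Sec.~2.1]{Les}.

\begin{lemma}\label{mellin}
Let $g$ be continuous on $[0,\infty)$, and let
$g(z)=\sum_{i=2}^4g_iz^{-i}+O(z^{-5})$ as $z\to\infty$. Then $\cZ[g]$ extends
meromorphically to the strip $S:=\{-\frac12<\Re s<2\}$, with poles at most at
$\frac12$ and $1$, and
\begin{equation}\label{taylor}
(1-s)\,\cZ[g](s)=g_4+2s\,\pf\int_0^\infty z^3g(z)\,dz+O(s^2),\qquad s\to0 .
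\end{equation}
\end{lemma}

\begin{proof}
The integral in the definition of $\cZ[g]$ equals
\[
\int_0^1z^{3-2s}g\,dz
+\int_1^\infty z^{3-2s}\Bigl(g-\sum_{i=2}^4g_iz^{-i}\Bigr)dz
+\frac{g_2}{2s-2}+\frac{g_3}{2s-1}+\frac{g_4}{2s}.
\]
The two integrals are holomorphic in $S$. At $s=0$ the first four terms add up
to $\pf\int_0^\infty z^3g\,dz$. Now multiply by
$2\pi^{-1}\sin\pi s=2s+O(s^3)$.
\end{proof}

\subsection{Statement of the main results}
The correction terms are defined by the following expansion, which is stated in
\cite{LV}. We prove it in Section~\ref{sec-exp}.

\begin{prop}\label{phg}
For $m=1,2$, the function $\Tr(\Delta_\lambda+z^2)^{-m}$ has an asymptotic
expansion as $|(\lambda,z)|\to\infty$ in $\R^2$. Its terms are smooth on
$\R^2\setminus\{0\}$, even in each variable, and homogeneous of degrees
$1-2m-j$, $j\ge0$. It may be differentiated any number of times.

For $m=2$ we write the expansion as
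\[
T(\lambda,z):=\Tr(\Delta_\lambda+z^2)^{-2}\sim\sum_{j=0}^\infty h_j(\lambda,z).
\]
Its first two terms are
\begin{equation}\label{h01}
h_0=\frac14\int_0^1\frac{dx}{(\lambda^2V(x)+z^2)^{3/2}},\qquad
h_1=\frac12\sum_{p=0,1}\frac{\eps_p}{(\lambda^2V(p)+z^2)^2}.
\end{equation}
\end{prop}

The resolvent trace expansion for $\Delta$, also due to \cite{LV}, follows in a
few lines. We use it only in Remark~\ref{compare}.

\begin{cor}\label{trace-sum}
As $z\to\infty$,
\[
\Tr(\Delta+z^2)^{-2}\sim\sum_{j=0}^\infty z^{-2-j}\int_\R h_j(\lambda,1)\,d\lambda .
\]
\end{cor}

For $P=\Delta_\lambda$ or $P=\Delta$, and $\Re s>1$, put
$\zeta(s,P):=\sum\mu^{-s}$. The sum runs over the nonzero eigenvalues of $P$
with multiplicity. If there are negative eigenvalues, we give them the argument
$\pi$. After continuation to $s=0$ we set $\log\detz P:=-\zeta'(0,P)$.

\begin{theorem}\label{main}
The functions $\zeta(s,\Delta_\lambda)$ and $\zeta(s,\Delta)$ extend
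meromorphically to $\Re s>-\frac12$ and are regular at $s=0$. Put
\begin{align*}
K:={}&4\int_0^\infty z^3h_2(1,z)\log z\,dz
+2\,\pf\int_0^\infty z^3h_1(1,z)\,dz\\
&+2B_2\int_0^\infty z^3\partial_\lambda h_0(1,z)\,dz,\\
\delta:={}&2\int_0^\infty z^3h_2(1,z)\,dz-h_1(0,1).
\end{align*}
Then the following regularized sums exist, and
\begin{align}
\log\detz\Delta&=\pf\sum_{\lambda\in\Z}\log\detz\Delta_\lambda+K-\delta,
\label{main-det}\\
\zeta(0,\Delta)&=\pf\sum_{\lambda\in\Z}\zeta(0,\Delta_\lambda)+\delta .
\label{main-zeta}
\end{align}
Consequently $L(P):=\log\detz P+\zeta(0,P)$ satisfies
\begin{equation}\label{main-L}
L(\Delta)=\pf\sum_{\lambda\in\Z}L(\Delta_\lambda)+K .
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
The main theorem of \cite{LV} (we refer to the arXiv version) is printed as
\eqref{main-det} without $\delta$, and with $-4$ in place of the first
coefficient $4$ in $K$. The two differences arise as follows.

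First, the determinant is computed there as the left hand side of
\[
-2\,\pf\int_0^\infty z^3\Tr(P+z^2)^{-2}dz=L(P),\qquad P\ge0,
\]
so that a term $\zeta(0,P)$ is dropped. To verify this identity, apply
\eqref{taylor} to $g=\Tr(P+z^2)^{-2}-z^{-4}\dim\ker P$, using
Proposition~\ref{phg} or Corollary~\ref{trace-sum}, and note that
$\pf\int_0^\infty dz/z=0$. Second, the sign is a misprint: the Fubini theorem of
\cite{LV}, multiplied by $-4$ as in their proof, gives the coefficient $+4$.

Thus \eqref{main-L} is the identity to which the argument of \cite{LV} leads,
and \eqref{main-det} is its form for $-\zeta'(0)$. In Section~\ref{sec-ex} we
check directly that the printed formula fails both for $\log\detz$ and for $L$.
\end{remark}

\section{Two-parameter expansion of the resolvent trace}\label{sec-exp}

We use the variables $t=\lambda^2$ and $w=z^2$, and allow them to be complex.
All estimates for derivatives will then follow from Cauchy's inequalities.

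\subsection{The characteristic function}
Put $q:=tV+w+W$. Let $u$ and $\tilde u$ be the solutions of $u''=qu$ with
\[
(u,u')(0)=(b_0,a_0),\qquad(\tilde u,\tilde u')(1)=(b_1,-a_1).
\]
Their Wronskian
\[
F(t,w):=u'\tilde u-u\tilde u'=a_1u(1)+b_1u'(1)
\]
is entire in $(t,w)$. The function $\dot u:=\partial_wu$ solves
$\dot u''=q\dot u+u$ with zero Cauchy data at $0$. Hence
$(\dot u'\tilde u-\dot u\tilde u')'=u\tilde u$, and
$\partial_wF=\int_0^1u\tilde u\,dx$.

Now let $t=\lambda^2$, and let $w$ be real with $\Delta_\lambda+w>0$. The Green
function of this operator is $u(\min(x,y))\,\tilde u(\max(x,y))/F$. By Mercer's
theorem its integral over the diagonal is the trace of the resolvent. This
gives the classical identities
\begin{equation}\label{trace-F}
\Tr(\Delta_\lambda+w)^{-1}=\partial_w\log F,\qquad
\Tr(\Delta_\lambda+w)^{-2}=-\partial_w^2\log F .
\end{equation}

\subsection{The expansion of the characteristic function}
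Put $\rho:=(|t|+|w|)^{1/2}$ and fix $c>0$ with $c^2<\min(1,\min V)$. The open
cone
\[
\Lambda:=\bigl\{(t,w)\in\C^2\bigm|
\Re(tV(x)+w)>c^2\rho^2\text{ for all }x\in[0,1]\bigr\}
\]
contains $[0,\infty)^2\setminus\{0\}$. On $\Lambda$ the principal root
$k(x):=\sqrt{tV(x)+w}$ satisfies $c\rho\le\Re k\le|k|\le C\rho$.

\begin{lemma}\label{wkb}
There are holomorphic functions $\ell_j$ on $\Lambda$ such that, for every
$n\ge1$,
\[
F=e^{\ell_0+\dots+\ell_n}\bigl(1+O(\rho^{-n})\bigr)
\qquad\text{as }\rho\to\infty\text{ in }\Lambda .
\]
Here
\[
\ell_0=\int_0^1k\,dx,\qquad \ell_1=\sum_{p=0,1}\eps_p\log k(p)-\log2,
\]
and $\ell_j(\tau^2t,\tau^2w)=\tau^{1-j}\ell_j(t,w)$ for $\tau>0$ and $j\ge2$.
\end{lemma}

\begin{proof}
Say that a function has degree $d$ if it is a finite sum of terms
$\varphi(x)t^ik^{d-2i}$, with $\varphi$ smooth and $i\ge0$. Such a function is
$O(\rho^d)$ on $[0,1]\times\Lambda$. Degrees add under multiplication. They are
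preserved by $\partial_x$, because $k'=tV'/(2k)$. The recursion
\begin{equation}\label{rec}
\begin{gathered}
2ky_0=k',\qquad 2ky_1=W+y_0'-y_0^2,\\
2ky_{j+1}=y_j'-\sum_{i=0}^jy_iy_{j-i}\quad(j\ge1)
\end{gathered}
\end{equation}
therefore defines functions $y_j$ of degree $-j$. Put
\[
y_\pm:=\pm k+\sum_{j=0}^n(\pm1)^jy_j,\qquad D:=y_+-y_-=2k+O(\rho^{-1}).
\]
By \eqref{rec}, all terms of degree greater than $-n$ cancel in
$e_\pm:=q+y_\pm'-y_\pm^2$. Hence $e_\pm=O(\rho^{-n})$.

The functions $\omega_\pm:=u'+y_\pm u$ satisfy
\[
\omega_\pm'=y_\pm\omega_\pm+e_\pm u,\qquad
u=\frac{\omega_+-\omega_-}D,\qquad u'=\frac{y_+\omega_--y_-\omega_+}D .
\]
Their initial values $a_0+b_0y_\pm(0)$ are either both $1$, or
$\pm k(0)+O(1)$. For large $\rho$ we may thus define $v=(v_+,v_-)$ by
\[
v_\pm(x):=\frac{\omega_\pm(x)}{\omega_+(0)}\exp\Bigl(-\int_0^xy_+\Bigr).
\]
Then $v_+(0)=1$, $v_-(0)=O(1)$, and
\[
v_+'=O(\rho^{-n}|v|),\qquad v_-'=-Dv_-+O(\rho^{-n}|v|).
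\]
Since $\Re D\ge c\rho$ for large $\rho$, we get $(|v|^2)'\le C|v|^2$. So
$v=O(1)$ on $[0,1]$. Integrating the two equations now gives
\[
v_+(1)=1+O(\rho^{-n}),\qquad v_-(1)=O(e^{-c\rho}+\rho^{-n}).
\]
At $x=1$ we have $DF=(a_1-b_1y_-)\omega_+-(a_1-b_1y_+)\omega_-$, and the two
coefficients are comparable in absolute value. Therefore
\begin{equation}\label{F}
F=\frac{\bigl(a_0+b_0y_+(0)\bigr)\bigl(a_1-b_1y_-(1)\bigr)}{D(1)}
\exp\Bigl(\int_0^1y_+\Bigr)\bigl(1+O(\rho^{-n})\bigr).
\end{equation}

The three factors in the fraction have leading terms $k(0)^{b_0}$,
$k(1)^{b_1}$ and $2k(1)$. Together with $\exp\int_0^1y_0=(k(1)/k(0))^{1/2}$,
these produce $e^{\ell_1}$. Each factor, divided by its leading term, has the
form $1+X$, where $X$ is a finite sum of terms of negative degree. Expand the
three logarithms $\log(1+X)$ by Taylor's formula, and combine them with the
integrals $\int_0^1y_j$, $j\ge1$. Collecting terms of equal homogeneity gives
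$\ell_2,\dots,\ell_n$ and an error $O(\rho^{-n})$. The $\ell_j$ do not depend on
$n$, since an expansion in homogeneous functions is unique.
\end{proof}

\subsection{Proof of Proposition \ref{phg}}
For large $\rho$, the function $R_n:=\log(Fe^{-\ell_0-\dots-\ell_n})$ is
holomorphic in $\Lambda$ and is $O(\rho^{-n})$. Since $\Lambda$ is an open cone,
there is $0<\eta<\frac14$ such that the polydisc of radius $\eta\rho^2$ about
any point of $[0,\infty)^2\setminus\{0\}$ lies in $\Lambda$. Cauchy's
inequalities give
\[
\partial_t^\alpha\partial_w^\beta R_n=O(\rho^{-n-2\alpha-2\beta})
\qquad\text{on }[0,\infty)^2 .
\]
Insert this in \eqref{trace-F} and put $(t,w)=(\lambda^2,z^2)$, so that
$\rho=|(\lambda,z)|$. We obtain both expansions, with all derivatives. Their
terms are $(\partial_w\ell_j)(\lambda^2,z^2)$ for $m=1$, and
\[
h_j(\lambda,z)=-(\partial_w^2\ell_j)(\lambda^2,z^2)
\]
for $m=2$. They are smooth, even, and homogeneous of the stated degrees. The
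formulas for $\ell_0$ and $\ell_1$ give \eqref{h01}. \qed

\subsection{Proof of Corollary \ref{trace-sum}}
By Proposition~\ref{phg} we have
$\int_\R|\partial_\lambda^nT|\,d\lambda=O(z^{-2-n})$ for every $n$. Hence the
Fourier transform of $T(\cdot,z)$ at $\xi\ne0$ is $O(|\xi|^{-n}z^{-2-n})$.
Poisson summation gives
\[
\sum_{\lambda\in\Z}T(\lambda,z)=\int_\R T(\lambda,z)\,d\lambda+O(z^{-\infty}).
\]
Integrate the expansion of $T$ term by term. \qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{The tail of the series of zeta-functions}
Since $h_j$ is even in $\lambda$, we have for fixed $\lambda$
\begin{equation}\label{hj}
h_j(\lambda,z)=z^{-3-j}h_j(\lambda/z,1)=h_j(0,1)z^{-3-j}+O(z^{-5-j}),
\qquad z\to\infty .
\end{equation}
So Lemma~\ref{mellin} applies to
\[
Z_j:=\cZ[h_j(1,\cdot)],\qquad j=0,1,2,
\]
and shows that $Z_2(0)=0$. The lemma also applies to
$\sum_{\mu>0}(\mu+z^2)^{-2}$, summed over the positive eigenvalues of a fixed
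$\Delta_\lambda$. Indeed, this sum differs from $T(\lambda,z)$ by a multiple of
$z^{-4}$ plus $O(z^{-6})$. By \eqref{beta}, each $\zeta(s,\Delta_\lambda)$
therefore extends to $S$, with poles at most at $\frac12$ and $1$.

\begin{lemma}\label{tail}
The function $\zeta(s,\Delta)$ extends meromorphically to $S$, with poles at
most at $\frac12$ and $1$. Uniformly for $|s|\le\frac14$, as $N\to\infty$,
\begin{equation}\label{tail-eq}
\begin{split}
&\zeta(s,\Delta)-\sum_{|\lambda|\le N}\zeta(s,\Delta_\lambda)\\
&\qquad=N^{-2s}\bigl(E_2(s)N^2+E_1(s)N+E_0(s)\bigr)+O(N^{-1/2}).
\end{split}
\end{equation}
The $E_i$ are holomorphic for $|s|<\frac12$, and
\begin{equation}\label{E0}
E_0(s)=-B_2(1-2s)Z_0(s)-Z_1(s)+\frac{Z_2(s)}s .
\end{equation}
\end{lemma}

\begin{proof}
For large $\lambda>0$ the operator $\Delta_\lambda$ is positive, and
\[
T=h_0+h_1+h_2+O\bigl((\lambda+z)^{-6}\bigr)\qquad\text{for all }z\ge0 .
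\]
By homogeneity,
\begin{equation}\label{scale}
\cZ[h_j(\lambda,\cdot)](s)=\lambda^{1-j-2s}Z_j(s).
\end{equation}
Hence \eqref{beta} gives
\[
\zeta(s,\Delta_\lambda)=\sum_{j=0}^2\lambda^{1-j-2s}Z_j(s)+f_\lambda(s),
\]
where $f_\lambda$ is the transform of the remainder. It is holomorphic in $S$,
and locally uniformly in $S$ we have
\[
|f_\lambda(s)|\le C\int_0^\infty\frac{z^{3-2\Re s}}{(\lambda+z)^6}\,dz
=O(\lambda^{-2-2\Re s}).
\]
Let $N$ be large and $1<\Re s<2$. Summing over $|\lambda|>N$, and using
$\Delta_{-\lambda}=\Delta_\lambda$, we get
\[
\zeta(s,\Delta)-\sum_{|\lambda|\le N}\zeta(s,\Delta_\lambda)
=2\sum_{j=0}^2Z_j(s)H_N(2s+j-1)+2\sum_{\lambda>N}f_\lambda(s).
\]
The last series is holomorphic in $S$, and is $O(N^{-1/2})$ for
$|s|\le\frac14$. The pole of $H_N(2s+1)$ at $s=0$ is cancelled by $Z_2(0)=0$.
This proves the first claim.

For $|s|\le\frac14$, formula \eqref{EM} gives
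\begin{align*}
2H_N(2s-1)&=N^{-2s}\Bigl(\frac{N^2}{s-1}-N-B_2(1-2s)\Bigr)+O(N^{-1/2}),\\
2H_N(2s)&=N^{-2s}\Bigl(\frac{2N}{2s-1}-1\Bigr)+O(N^{-1/2}),\\
2H_N(2s+1)&=\frac{N^{-2s}}s+O(N^{-1/2}).
\end{align*}
Multiplying by $Z_0,Z_1,Z_2$ and adding yields \eqref{tail-eq} and \eqref{E0}.
\end{proof}

\subsection{The constant term}
The error in \eqref{tail-eq} is holomorphic in $s$. By Cauchy's inequality its
derivative at $s=0$ is also $O(N^{-1/2})$. Differentiating $N^{-2s}$ produces a
factor $\log N$, and such terms do not contribute to $\LIM$. So both
regularized sums in the theorem exist, and
\begin{equation}\label{const}
\begin{split}
\zeta(0,\Delta)-\pf\sum_{\lambda\in\Z}\zeta(0,\Delta_\lambda)&=E_0(0),\\
\log\detz\Delta-\pf\sum_{\lambda\in\Z}\log\detz\Delta_\lambda&=-E_0'(0).
\end{split}
\end{equation}

It remains to expand \eqref{E0} at $s=0$. Differentiating \eqref{scale} at
$\lambda=1$ shows that $(1-2s)Z_0=\cZ[\partial_\lambda h_0(1,\cdot)]$. By
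\eqref{h01} and \eqref{hj}, both $\partial_\lambda h_0(1,z)$ and $h_2(1,z)$ are
$O(z^{-5})$. Hence, modulo $O(s^2)$,
\begin{align*}
(1-s)(1-2s)Z_0(s)&\equiv2s\int_0^\infty z^3\partial_\lambda h_0(1,z)\,dz,\\
(1-s)Z_1(s)&\equiv h_1(0,1)+2s\,\pf\int_0^\infty z^3h_1(1,z)\,dz,\\
(1-s)Z_2(s)/s&\equiv2\int_0^\infty z^3(1-2s\log z)\,h_2(1,z)\,dz .
\end{align*}
The first two lines are \eqref{taylor}. The third comes from the definition of
$Z_2$, whose integral converges near $s=0$. Together they say that
\[
(1-s)E_0(s)=\delta-Ks+O(s^2).
\]
Thus $E_0(0)=\delta$ and $-E_0'(0)=K-\delta$. Now \eqref{const} gives
\eqref{main-det} and \eqref{main-zeta}, and their sum is \eqref{main-L}. \qed

\section{Evaluation of the correction terms}

The two computations in this section are not used in the proof.

\subsection{Constant coefficients}\label{sec-ex}
Take $V=1$, a constant $W>0$, and Dirichlet conditions at both ends. We first
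compute the left hand sides of \eqref{const} without using Theorem~\ref{main}.
The eigenvalues of $\Delta_\lambda$ are $\pi^2n^2+\lambda^2+W$, $n\ge1$. Put
\[
G(s):=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)},\qquad\text{so that}\quad
(1-2s)G(s)=-s+2s^2\log2+O(s^3).
\]
By Jacobi's theta identity, $\zeta(s,\Delta_\lambda)$ equals
$G(s)(\lambda^2+W)^{1/2-s}-\frac12(\lambda^2+W)^{-s}$ plus an entire function
that decays exponentially in $|\lambda|$. For $\lambda\ge1$ this gives
\[
\zeta(s,\Delta_\lambda)
=G(s)\Bigl(\lambda^{1-2s}+\frac W2(1-2s)\lambda^{-1-2s}\Bigr)
-\frac12\lambda^{-2s}+O(\lambda^{-2-2\Re s}).
\]
The remainder and the mode $\lambda=0$ cancel in both differences. Write
$\zeta_R$ for Riemann's zeta-function and $\gamma$ for Euler's constant. The
explicit terms contribute
\begin{multline*}
2G(s)\zeta_R(2s-1)+W(1-2s)G(s)\zeta_R(2s+1)-\zeta_R(2s)\\
=\frac{1-W}2-s\Bigl(W\gamma-\log2\pi-\frac16-W\log2\Bigr)+O(s^2)
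\end{multline*}
to $\zeta(s,\Delta)$. They contribute $\LIM(-N)=0$ to
$\pf\sum\zeta(0,\Delta_\lambda)$, and
\[
\LIM_{N\to\infty}\sum_{\lambda=1}^N
\Bigl(2\lambda+\frac W\lambda-2\log\lambda\Bigr)=W\gamma-\log2\pi
\]
to $\pf\sum\log\detz\Delta_\lambda$. Therefore
\begin{equation}\label{direct}
\begin{split}
\log\detz\Delta-\pf\sum\log\detz\Delta_\lambda&=-\tfrac16-W\log2,\\
L(\Delta)-\pf\sum L(\Delta_\lambda)&=\tfrac13-W\bigl(\tfrac12+\log2\bigr).
\end{split}
\end{equation}

On the other hand, with $\rho^2=\lambda^2+z^2$ we have
$h_0=\frac14\rho^{-3}$, $h_1=-\frac12\rho^{-4}$ and $h_2=-\frac38W\rho^{-5}$.
The three terms of $K$ are $-W(\frac12+\log2)$, $\frac12$ and $-\frac16$, and
$\delta=(1-W)/2$. So Theorem~\ref{main} agrees with \eqref{direct}. The
correction printed in \cite{LV} is $\frac13+W(\frac12+\log2)$, which agrees with
neither line.

\subsection{A closed formula}
According to \cite{LV}, the first integral in $K$ was evaluated by Sauer
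\cite{Sau}; we have not seen that thesis. Here the whole correction can be read
off from \eqref{F}. The term of degree $-1$ in its logarithm is
\begin{align*}
\ell_2&=\int_0^1y_1\,dx+b_0\frac{a_0+y_0(0)}{k(0)}+b_1\frac{a_1-y_0(1)}{k(1)}\\
&=\int_0^1\Bigl(\frac W{2k}+\frac{t^2V'^2}{32k^5}\Bigr)dx
+\sum_{p=0,1}\Bigl[\frac{a_pb_p}k+(-1)^p\eps_p\frac{tV'}{4k^3}\Bigr]_{x=p},
\end{align*}
where we used $y_0=tV'/(4k^2)$ and integrated $y_0'/(2k)$ by parts. For $t=1$
and $w=z^2$, the beta integral gives
\[
\cZ[-\partial_w^2k^{-2\nu}]
=-\frac{\Gamma(s+\nu)}{\Gamma(s)\Gamma(\nu)}V^{-s-\nu},\qquad
\cZ[-\partial_w^2\log k]=\frac12V^{-s}.
\]
These formulas determine $Z_0,Z_1,Z_2$. In particular, with
$\psi=\Gamma'/\Gamma$, a term $k^{-2\nu}$ of $\ell_2$ contributes
$V^{-\nu}(\psi(\nu)-\psi(1)-\log V)$ to $-E_0'(0)$. We obtain
\begin{align*}
K-\delta={}&\int_0^1\Bigl(-\frac{\sqrt V}6-\frac{W\log(4V)}{2\sqrt V}
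+\frac{V'^2}{32V^{5/2}}\Bigl(\frac83-\log(4V)\Bigr)\Bigr)dx\\
&+\sum_{p=0,1}\Bigl[-\frac{\eps_p}2\log V-\frac{a_pb_p\log(4V)}{\sqrt V}
+\frac{(-1)^p\eps_pV'}{4V^{3/2}}\bigl(2-\log(4V)\bigr)\Bigr]_{x=p}.
\end{align*}

As a second check, consider a surface of revolution with Dirichlet conditions,
and put $A:=\int_0^1dx/r$. The classical formula
$\detz\Delta_\lambda=2F(\lambda^2,0)$, cf.\ \cite{BFK}, gives
$\detz\Delta_\lambda=2\sqrt{r(0)r(1)}\,\sinh(\lambda A)/\lambda$. Then
\eqref{main-det} becomes
\[
\log\detz\Delta=\log\frac A\pi-\frac A6
+2\sum_{\lambda=1}^\infty\log(1-e^{-2\lambda A})
-\frac16\int_0^1\frac{r'^2}r\,dx-\frac{r'(1)-r'(0)}2 .
\]
This is the determinant found in \cite{JKL}, written in terms of arc length.

\end{document}
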